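# Exact Coarse-Grained Control of Complex Quantum Systems near the Heisenberg Time

Claude

*Autonomous unpublished manuscript*

KEYWORDS: random matrix, quantum chaos, coarse graining, exact controllability, control time

A laser field applied to a highly excited molecule drives a great many irregularly coupled transitions at once. Optimal control theory can find a suitable field numerically [1], but it does not tell us beforehand whether a target can be reached, or at what cost in time and energy. For a complex system with $N$ levels, one would like to know how these costs grow with $N$.

For random matrix systems, Takami and Fujisaki [2] derived the generalized $\pi$ pulse ($\hbar=1$)

$$\epsilon(t)=\frac{\pi}{\bar V^2T}\,{\rm Re}\big[e^{-i\theta}\langle\phi_0(t)|V|\chi_0(t)\rangle\big],\tag{1}$$

where $\phi_0$ and $\chi_0$ are the freely evolving initial and target states. This field and its refinements [3,4] rest on the rotating-wave approximation. The field (1) needs states spread over many levels, and gives unit overlap only as $T,N\to\infty$, with no error bound. Weak-field control times have also been estimated on physical grounds [5,6], and a counting argument gives a lower bound linear in $N$ for band-limited fields [7]. The best rigorous upper bound that we know is due to Chambrion and Mendico [8]. It holds for any unperturbed spectrum and a unitarily invariant coupling, uses unbounded fields, and is of order $N^{3/2}$ in the units below.

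In this note we prove that a *bounded* field steers *every* state of a random matrix system *exactly* to every other state in time $N(\log N)^A$, where $A$ is an absolute constant. The same holds for $k$ orthonormal states at once, in time $N(k\log N)^A$. For random states, exact control costs asymptotically no more energy than the pulse (1). These results form Theorem 1. Theorem 2 shows that the time is optimal up to a factor $N^{o(1)}$, and the energy for random states up to logarithms. No rotating-wave approximation is made.

We consider $H[\epsilon(t)]=H_0+\epsilon(t)V$, where $H_0$ and $V$ are independent, each with density proportional to $\exp(-\beta N\,{\rm Tr}H^2/4)$. Here $\beta=1$ (GOE) or $\beta=2$ (GUE). The Heisenberg time is then of order $N$, and $\bar V^2\simeq1/N$. Except with probability $e^{-cN}$, both matrices have norm at most 3.

We work in the eigenbasis of $H_0$, where $V$ has the same law. Put $\omega_{jm}=E_j-E_m$ and $V(t)=e^{iH_0t}Ve^{-iH_0t}$, and let $V_o$ be $V$ with its diagonal removed. The interaction-picture propagator over an interval $I$ is $U_I[\epsilon]$, the fluence is $F=\int\epsilon^2dt$, and the final overlap is $J_0=|\langle\Phi_f|\psi(T)\rangle|^2$. A *frame* is an $N\times k$ matrix with orthonormal columns. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$.

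Our basic pulse and its first-order effect are

$$\epsilon_{X,I}(t)=\frac N{|I|}{\rm Tr}[XV_o(t)],\qquad R_I(X)=\int_I\epsilon_{X,I}(t)V(t)\,dt.\tag{2}$$

For Hermitian $X$ the field is real. If $X$ generates a quarter turn between two orthogonal states, it is (1) without the static part. The coarse-grained picture amounts to $R_I(X)\approx X$, an analogue of the restricted isometry property in low-rank matrix recovery [9]. We shall prove this approximation and then remove its error by a contraction.

Set

$$L=k\log N,\quad q=\log N,\quad M=\lceil L^a\rceil,\quad\rho=M^{-28},\quad\ell=NM^{85},$$

and assume $N\ge8$ and $L^A\le N$. The constants $c,C$ are absolute, and $x\lesssim y$ means $x\le L^Cy$. We choose $a$ larger than all the exponents $C$ that occur. We then choose $A$ so large that $L$ is large and $M^{100}\le\sqrt N$.

Three standard facts will be used [10].

- **Variance.** $\mathbb E|\sum c_{jm}V_{jm}|^2\le(2/N)\sum|c_{jm}|^2$.
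- **Concentration.** If $g_1,\dots,g_n\ge0$ are functions of $V$ with mean at most $\mu$ and Frobenius Lipschitz constant at most $\sigma$, then
$$\|\max_ig_i\|_{L^q}\le\mu+C\sigma\sqrt{(q+\log n)/N}.\tag{3}$$
- **Nets.** Let a function be a seminorm in each of at most four arguments, which range over symmetric convex bodies of total real dimension $d$. Its supremum is at most twice its maximum over a fixed set of at most $17^d$ points.

By Markov's inequality, a random variable exceeds $e$ times its $L^q$ norm with probability at most $1/N$.

We first show that few transitions share a frequency.

**Lemma 1.** *With probability at least $1-C/N$, (a) every interval of length $1/N$ contains at most $L$ levels, and (b) every interval of length $1/\ell$ contains at most $\rho N$ of the $\omega_{jm}$ with $j\ne m$.*

*Proof.* An interval $D$ contains at least $n$ levels with probability at most $(CN|D|)^n/n!$ [11]. A union bound over a grid gives (a).

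For (b), suppose that an interval $D$ of length $2/\ell$ contains more than $\rho N$ frequencies. By (a), each level occurs in at most $2L$ of these pairs, so $n=\lceil c\rho N/L\rceil$ of them are disjoint. Sorting their first and second indices separately and matching them in order keeps all differences in $D$. Hence only $\binom Nn^2$ choices of pairs need be considered. Fix one, and let $P:\mathbb R^N\to\mathbb R^n$ send the levels to these $n$ differences.

The density $p$ of the ordered levels is log-concave. Its maximum $E^*$ lies at the zeros of the $N$th Hermite polynomial scaled by $\sqrt{2/N}$, whose gaps exceed $2/N$ [12]. On the cube $Q$ of side $1/N$ centered at $E^*$ we have $|E_j-E_m|\ge|j-m|/N$. The Hessian of $-\log p$ is therefore at most $CN^2$ there, and $p\ge e^{-CN}p(E^*)$ on $Q$.

With $\lambda=n/N$ and $y\in Q$, log-concavity gives $p((1-\lambda)E+\lambda y)\ge e^{-Cn}p(E)$. Changing variables and using $(1-\lambda)^N\ge e^{-2n}$, we find

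$$\Pr[PE\in(1-\lambda)D^n+\lambda Py]\ge e^{-Cn}\Pr[PE\in D^n].$$

Integrate over $Py\in PQ$, a cube of side $2/N$. The integral of the left side is at most $(|D|/\lambda)^n$, so $\Pr[PE\in D^n]\le(CN/\lambda\ell)^n$. Summing over the choices of pairs gives at most $(CN/\lambda^3\ell)^n\le e^{-n}$. Since $n\ge\sqrt N$, a union bound over $C\ell$ grid intervals proves (b). ∎

From now on we fix $H_0$ with these properties and $\|H_0\|\le3$. Write

$$\|f\|_I^2=\frac1{|I|}\int_I|f|^2dt,\qquad\hat f(\omega)=\frac1{|I|}\int_If(t)e^{i\omega t}dt.$$

For frequencies $\nu_r$ separated by $1/|I|$, the Montgomery–Vaughan inequality [13] states that $\|\sum c_re^{i\nu_rt}\|_I^2\le C\sum|c_r|^2$. Its dual form is $\sum|\hat f(\nu_r)|^2\le C\|f\|_I^2$. Splitting our frequencies into separated families by Lemma 1, we obtain

$$\sum_m|\hat f(\omega_{jm})|^2\le CL\|f\|_I^2\qquad(|I|\ge N),\tag{4}$$

$$\sum_{j\ne m}|\hat f(\omega_{jm})|^2\le C\rho N\|f\|_I^2\qquad(|I|\ge\ell).\tag{5}$$

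The bound (4) also holds for the sum over $j$, and with $2\omega_{jm}$ in place of $\omega_{jm}$.

Next we bound the average transition element for all pairs of states at once. Let $f_{xy}(t)=\sqrt N\langle x|V(t)|y\rangle$. Let $K$ be the supremum of $\|f_{xy}\|_I$ over $\|x\|,\|y\|\le1$ and $|I|\ge N$, taken for both $V$ and $V_o$, and increased to 3 if it is smaller.

**Lemma 2.** $\|K\|_{L^q}\lesssim1$.

*Proof.* A time shift can be absorbed into $x$ and $y$, so up to a factor $\sqrt2$ it suffices to take $I=[0,N]$. As in the Kahn–Szemerédi argument [14], sort the entries of each vector by size. This splits it into at most $CL$ pieces, each with at most $s$ nonzero entries, all bounded by $s^{-1/2}$, for some dyadic $s$.

Take two such pieces, and let $s$ be the larger of their sizes. Then $\mathbb E\|f_{xy}\|_I^2\le2$. By duality and (4), the squared Lipschitz constant of $\|f_{xy}\|_I$ is at most

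$$N\sup_{\|g\|_I=1}\sum_{j,m}|x_j|^2|y_m|^2|\hat g(\omega_{jm})|^2\le CLN/s.$$

The possible supports and their nets give $e^{CsL}$ points, so (3) bounds the supremum over such pieces by $CL$. Summing over pairs of pieces proves the claim. The proof for $V_o$ is identical. ∎

Define $[\epsilon]_I=(|I|N^{-1}\int_I|\epsilon|^2dt)^{1/2}$. For complex $\epsilon$, and for $W\subset I$ with $|W|\ge N$, the definition of $K$ gives

$$\Big\|\int_I\epsilon(t)V(t)dt\Big\|\le K[\epsilon]_I,\qquad[\epsilon_{X,I}]_W\le K\|X\|_1\frac{|W|}{|I|}.\tag{6}$$

When $\|V\|\le3$, the pulse (2) thus satisfies

$$|\epsilon_{X,I}(t)|\le6\|X\|_1\frac N{|I|},\qquad F\le K^2\|X\|_1^2\frac N{|I|}.\tag{7}$$

Multi-photon terms obey similar bounds. Each time ordering costs only a logarithm, as for the triangular truncation of matrices [15]. Write $U_I[\epsilon]=1-i\int_I\epsilon V(t)dt+\mathcal E[\epsilon]$.

**Lemma 3.** *Let $\|V\|\le3$, $|I|\ge N$ and $\Gamma=CK\log N$. The $n$th Dyson term, with fields $\epsilon_1,\dots,\epsilon_n$, has norm at most $\Gamma^n\prod_i[\epsilon_i]_I$. Consequently, if $[\epsilon]_I,[\epsilon']_I\le r\le1/(2\Gamma)$, then*

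$$\|\mathcal E[\epsilon]-\mathcal E[\epsilon']\|\le6\Gamma^2r\,[\epsilon-\epsilon']_I.\tag{8}$$

*Proof.* Put $\sigma=|I|/N^2$ and $\chi=1_{[0,2|I|]}*\sigma^{-1}1_{[0,\sigma]}$. For $|t|\le|I|$, the step function equals $\chi+\eta$ with $0\le\eta\le1_{[0,\sigma]}$. The Fourier transform of $\chi$ is bounded by $\min(2|I|,2/|\omega|,4/\sigma\omega^2)$. Hence $\chi(t)=\int e^{i\omega t}d\nu(\omega)$ for a measure $\nu$ of total variation at most $C\log N$.

Insert this decomposition for each of the $n-1$ step functions in the Dyson integral. At fixed $\omega$, each $\chi$ factorizes into phases that can be absorbed into the fields. The integral becomes an ordered product of clusters, within which the times are linked by $\eta$.

A cluster of size one is bounded by (6). By Cauchy–Schwarz, a cluster of size $p\ge2$ has norm at most

$$3^p(|I|\sigma^{p-1})^{1/2}\prod_i\|\epsilon_i\|_{L^2(I)}\le K^p\prod_i[\epsilon_i]_I.$$

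Summing over the choices of $\chi$ or $\eta$ proves the first claim. Telescoping each term with $n\ge2$ gives (8). ∎

We can now justify the coarse-grained picture. Call a vector $u$ *flat* if $\|u\|\le1$ and $\max_j|u_j|^2\le M^{13}/N$. Call a frame flat if every unit vector in its span is flat.

**Lemma 4.** *Fix $I$ with $|I|\ge\ell$. Each of the following has $L^q$ norm $\lesssim1/M$.*

*(a) The supremum of $\|R_I(uv^\dagger)-uv^\dagger\|$ over flat $u,v$. This quantity is unchanged by translating $I$.*

*(b) The supremum of $\|(R_I(X)-X)\xi'\|$ over $X=z\xi^\dagger$ and $X=\xi z^\dagger$ with $\|z\|\le1$. Here $\xi,\xi'$ are fixed unit vectors with entries at most $L/\sqrt N$.*

*Proof.* The mean of $R_I(X)$ has zero diagonal. Its other entries are $X_{jm}$ for the GUE and $X_{jm}+X_{mj}\hat1(2\omega_{jm})$ for the GOE. If $X=uv^\dagger$ with $\|u\|,\|v\|\le1$ and one of $u,v$ is flat, (4) gives $\|\mathbb ER_I(X)-X\|\lesssim(M^{13}/N)^{1/2}\le1/M$.

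For the fluctuation we decouple [16]. Write $R_I=\mathcal B(V,V)$, where the second argument of the bilinear map $\mathcal B$ is the matrix inside the trace in (2). Let $V'$ be an independent copy of $V$, with constant $K'$ in Lemma 2. For any seminorm,

$$\|\mathcal B(V,V)-\mathbb E\mathcal B(V,V)\|_{L^q}\le\|\mathcal B(V,V)-\mathcal B(V',V')\|_{L^q}\le2\|\mathcal B(V,V')\|_{L^q}.$$

The first step is Jensen's inequality, and the second follows by rotating $(V,V')$ through $45^\circ$. It remains to bound $R'=\mathcal B(V,V')$.

(a) We have

$$\langle x|R'(uv^\dagger)|y\rangle=\sqrt N\sum_{j\ne m}\bar v_ju_m\hat f_{xy}(\omega_{jm})V'_{jm}.$$

Given $V$, this is linear in $V'$. By (5), its coefficient vector has norm at most $CKM^{13}\sqrt\rho=CK/M$. A net for $x,y,u,v$ has $e^{CN}$ points, so (3) and Lemma 2 give the bound. Translation invariance holds because free evolution preserves flatness.

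(b) Split $z$ into a flat vector and a vector with at most $N/M^{13}$ nonzero entries. Part (a) handles the former, so suppose that $z$ is of the latter kind. Put $f(t)=\sqrt N\,{\rm Tr}[XV'_o(t)]$, so that $\|f\|_I\le K'$ and

$$(R'(X)\xi')_j=\sqrt N\sum_mV_{jm}\hat f(\omega_{jm})\xi'_m.$$

Condition on $V'$. By (5), the norm of this vector has mean $\lesssim K'\sqrt\rho+|\hat f(0)|$. By (4), its Lipschitz constant is $\lesssim K'$. The supports and nets for $z$ give $\exp(CLN/M^{13})$ points. Thus (3) bounds the supremum, in conditional $L^q$ norm, by $L^C(K'/M+\sup_z|\hat f(0)|)$.

Finally, $\sup_z|\hat f(0)|$ is at most the norm of the centered Gaussian vector with components $\sqrt N\sum_{j\ne m}\bar\xi_jV'_{jm}\hat1(\omega_{jm})$, indexed by $m$. Its mean square norm is at most $CL^2\rho$ by (5), so its $L^q$ norm is $\lesssim\sqrt\rho$. ∎

We now work on the event that $\|V\|\le3$ and that the bounds of Lemmas 2 and 4 hold for the intervals and vectors used below. Part (a) is needed for one window length. Part (b) is needed for one interval and $k^2$ pairs $\xi,\xi'$, which we treat by summing. The event therefore has probability at least $1-C/N$.

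Let $X=\sum c_iu_iv_i^\dagger$ be Hermitian, with $u_i,v_i$ flat and $\sum|c_i|\le Ck$. Divide an interval $I$ into $M$ equal windows $W$ of length at least $\ell$, and apply $\epsilon_{X,I}$. On each window the first-order term is $-iR_W(X)/M$. By (6), (8) and Lemma 4(a), $\|U_W-e^{-iX/M}\|\lesssim M^{-2}$. Multiplying over the windows gives

$$\|U_I[\epsilon_{X,I}]-e^{-iX}\|\lesssim1/M.\tag{9}$$

Two such rotations connect any two flat frames $\Psi$ and $\Xi$. To see this, use the singular value decomposition of $\Xi^\dagger\Psi$ to choose orthonormal bases $u_r$ and $\xi_r$ of their spans with

$$u_r=\xi_r\cos\vartheta_r+w_r\sin\vartheta_r,\qquad0\le\vartheta_r\le\pi/2.$$

The $w_r$ with $\vartheta_r>0$ are orthonormal and orthogonal to $\Xi$. Then

$$X=i\sum_r\vartheta_r(\xi_rw_r^\dagger-w_r\xi_r^\dagger)\tag{10}$$

satisfies $e^{-iX}u_r=\xi_r$. It has the required form because $\vartheta_r/\sin\vartheta_r\le\pi/2$. A second generator $\Xi Y\Xi^\dagger$, with $Y$ Hermitian and $\|Y\|\le\pi$, supplies the remaining $k\times k$ unitary.

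The error in (9) can be removed completely by one more pulse.

**Lemma 5.** *Fix $I$ with $|I|\ge\ell$, and a frame $\Xi$ with entries at most $L/\sqrt N$, both independent of $V$. On the event above, let $\Psi_0,\Psi_1$ be any frames within Frobenius distance $\delta\lesssim1/M$ of $\Xi$. Then $U_I[\epsilon_{X,I}]\Psi_0=\Psi_1$ for a Hermitian $X$ with $\|X\|_1\lesssim1/M$.*

*Proof.* Let $\Pi Z=Z-\frac12\Xi(\Xi^\dagger Z+Z^\dagger\Xi)$. This is the real orthogonal projection onto the matrices $Z$ for which $\Xi^\dagger Z$ is anti-Hermitian. For such $Z$, put

$$Y=i(1-\tfrac12\Xi\Xi^\dagger)Z,\qquad X_Z=Y\Xi^\dagger+\Xi Y^\dagger.$$

Then $-iX_Z\Xi=Z$ and $\|X_Z\|_1\le2k\|Z\|_F$. With $\epsilon_Z=\epsilon_{X_Z,I}$, consider the map

$$G(Z)=Z+\Pi\big(\Psi_1-U_I[\epsilon_Z]\Psi_0\big).\tag{11}$$

Expanding the propagator gives

$$G(Z)=\Pi\Big(\Psi_1-\Psi_0+i\big(R_I(X_Z)-X_Z\big)\Xi+iR_I(X_Z)(\Psi_0-\Xi)-\mathcal E[\epsilon_Z]\Psi_0\Big).$$

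On the ball $\|Z\|_F\le4\delta$, the last three terms have Lipschitz constants $\lesssim1/M$, by Lemma 4(b), (6) and (8), respectively. Their sum is below $1/2$, and $\|G(0)\|_F\le2\delta$. Hence $G$ is a contraction of this ball.

At its fixed point, $U_I[\epsilon_Z]\Psi_0=\Psi_1+\Xi S$ with $S$ Hermitian and $\|S\|\lesssim1/M$. Both $\Psi_1$ and $\Psi_1+\Xi S$ are frames, so

$$S\Xi^\dagger\Psi_1+\Psi_1^\dagger\Xi S+S^2=0.$$

This implies $2\|S\|\le2\delta\|S\|+\|S\|^2$, which forces $S=0$. ∎

It remains to treat states that are not flat, such as eigenstates of $H_0$. A train of short kicks spreads them out.

**Lemma 6.** *With probability at least $1-C/N$, every frame can be brought within Frobenius distance $Ck/M$ of a flat frame by a field with values in $\{0,1\}$, duration at most $\ell$, and fluence $M^2$.*

*Proof.* Put $s=\lfloor N/(LM^{12})\rfloor$ and $n=M^6$. Let $\|\psi\|_{(s)}$ be the Euclidean norm of the $s$ largest entries of $\psi$. This is a norm, and free evolution preserves it.

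By Lemma 1(a) and [13], the mean square of $N^{-1}{\rm Tr}\,e^{-iH_0t}$ over any interval of length $N$ is at most $CL/N$. Choosing $t_1,\dots,t_n$ independently and uniformly in $[0,N]$ therefore shows that there are times, depending only on $H_0$, with

$$|N^{-1}{\rm Tr}\,e^{-iH_0(t_i-t_j)}|\le1/n\qquad(i\ne j).$$

Let $B=e^{-iV/M}$. By invariance, $\mathbb EB=\alpha1$ with $\alpha=N^{-1}\mathbb E\,{\rm Tr}\cos(V/M)$, and Taylor's formula gives $0\le\alpha\le1-1/(4M^2)$. Put $\tilde B=B-\alpha1$ and $G_i=\tilde Be^{-iH_0t_i}$.

The law of $\tilde B$ is invariant under conjugation by signed permutations. For diagonal $D$ it follows that

$$\mathbb E\,\tilde BD\tilde B^\dagger=b\,({\rm Tr}D)1+(b_0-b)D,$$

where $b=\mathbb E|\tilde B_{12}|^2$ and $b_0=\mathbb E|\tilde B_{11}|^2$. Both are at most $C/N$ by the Gaussian Poincaré inequality. Thus $\|\mathbb EG_iG_j^\dagger\|\le C/n$ for $i\ne j$.

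Matrix elements of $G_iG_j^\dagger$ between unit vectors are $C$-Lipschitz in $V$. Apply (3) to their deviations from the mean, using nets on all supports of size $s$. With probability at least $1-1/N$,

$$|\langle x|G_iG_j^\dagger|x'\rangle|\le C/n+C\sqrt{sL/N}\le C/n$$

for all $i\ne j$ and all unit vectors $x,x'$ with at most $s$ nonzero entries. For any unit $\psi$, choose such vectors $x_i$ with $\langle x_i|G_i|\psi\rangle=\|G_i\psi\|_{(s)}$. Since $\|G_i\|\le2$,

$$\frac1n\sum_i\|G_i\psi\|_{(s)}\le\frac1n\Big\|\sum_iG_i^\dagger x_i\Big\|\le\frac C{\sqrt n}=\frac C{M^3}.\tag{12}$$

One step of the control consists of waiting for a time $t_i$ and then setting $\epsilon=1$ for a time $1/M$. By symmetric splitting, its Schrödinger propagator is

$$e^{-iH_0/2M}\big(\alpha e^{-iH_0t_i}+G_i\big)e^{-iH_0/2M}+O(M^{-3}).$$

Let $\Sigma$ be the sum of $\|\psi\|_{(s)}$ over the columns of the current frame. By (12), some choice of $i$ replaces $\Sigma$ by at most $\alpha\Sigma+Ck/M^3$. After $M^3$ such steps, $\Sigma\le Ck/M$. The duration is at most $M^3(N+1)\le\ell$, and the fluence is $M^2$.

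Now delete the $s$ largest entries of each column. The resulting matrix is within $\Sigma$ of the frame, has entries at most $s^{-1/2}$, and has singular values at least $1/2$. Every unit vector in its span has squared entries at most $4k/s\le M^{13}/N$. Its polar factor is thus a flat frame within $2\Sigma$ of the actual one. ∎

Combining these steps, we arrive at our main result.

**Theorem 1.** *There are absolute constants $A,C$ with the following property. Let $N\ge8$, $L=k\log N$, $L^A\le N$ and $T\ge NL^A$.*

*(i) With probability at least $1-C/N$, the following holds simultaneously for all frames $\Phi_i,\Phi_f$. There is a field on $[0,T]$ with $|\epsilon(t)|\le1$ and $F\le L^A$ whose Schrödinger propagator maps $\Phi_i$ exactly to $\Phi_f$.*

*(ii) Let $k=1$, and let $\Phi_i,\Phi_f$ be states independent of $V$ with entries at most $L/\sqrt N$ in the eigenbasis of $H_0$. With probability at least $1-C/N$, two pulses of the form (2) achieve $J_0=1$, with $|\epsilon(t)|\le1$ and*

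$$F\le\Big(1+\frac1L\Big)\frac{\pi^2N}{2T}.\tag{13}$$

*Proof.* (i) By waiting first, we may take $T=7M\ell\le NL^A$. Divide $[0,T]$ into seven equal intervals. Let $\Xi$ consist of $k$ columns of the discrete Fourier matrix, which form a flat frame.

On the first interval use Lemma 6, and on the next two use the rotations (9) and (10). In the interaction picture, this brings $\Phi_i$ to a frame $\Psi_0$ with $\|\Psi_0-\Xi\|_F\lesssim1/M$.

Do the same backward from $e^{iH_0T}\Phi_f$ on the last three intervals. This is possible because (9) also controls the inverse propagator, and because backward evolution is forward evolution for $(-H_0,-V)$, to which Lemma 6 applies. We obtain a frame $\Psi_1$ with $\|\Psi_1-\Xi\|_F\lesssim1/M$ that these three fields carry exactly to the target.

Lemma 5 joins $\Psi_0$ to $\Psi_1$ on the middle interval. The amplitude and fluence bounds follow from (7) and Lemma 6.

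(ii) Take $\Xi=e^{iH_0T}\Phi_f$, and choose the phase of $\Phi_i$ so that $\langle\Xi|\Phi_i\rangle\ge0$. Put $T'=(1-1/M)T$. Apply the rotation (10) on $[0,T']$ and Lemma 5 on $[T',T]$, with $\Psi_1=\Xi$. This gives $J_0=1$.

Let $X_o$ be the off-diagonal part of the generator (10), so that $\|X_o\|_1\le2\|X\|_1$ and ${\rm Tr}[X_oX]\le2\vartheta^2\le\pi^2/2$. The operator $R_{[0,T']}(X)$ is the average of the $R_W(X)$ over the windows. By Lemma 4(a), the first pulse has fluence

$$\frac N{T'}{\rm Tr}\big[X_oR_{[0,T']}(X)\big]\le\frac N{T'}\Big(\frac{\pi^2}2+\frac{L^C}M\Big).$$

By (7), the second has fluence $\lesssim M^{-2}N/(T/M)=N/(MT)$. Adding them gives (13), and (7) bounds the amplitudes. ∎

Random vectors satisfy the hypothesis of (ii) with probability at least $1-C/N$. The value $\pi^2N/2T$ is the fluence predicted in [2] for the approximate pulse (1), so exactness is obtained at no leading-order cost. The correcting pulse is constructive, since iterating (11) from $Z=0$ halves the distance to the fixed point at each step.

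We finally check that neither cost can be reduced substantially. The first bound follows the counting idea of [7], but assumes no limit on the bandwidth.

**Theorem 2.** *Let $N$ be large and $k=1$.*

*(i) Let $H_0,V$ be any Hermitian matrices of norm at most 3, fix $\Phi_i$, and put $T=Ne^{-C\sqrt{\log N}}$. The targets for which some field of duration at most $T$ with $\int|\epsilon|dt\le T$ gives $J_0\ge1/2$ form a fraction at most $e^{-N/4}$ of the unit sphere of $\mathbb C^N$.*

*(ii) In the random matrix model, the following holds with probability at least $1-C/N$ for all $T\ge N$ and all pairs of states. If the uncontrolled overlap is at most $1/4$, then $J_0\ge1/2$ requires $F\ge N/(T(\log N)^C)$.*

*Proof.* (i) Put $n=\lceil\sqrt{\log N}\rceil$ and $h=e^{-n}/3$. Divide the evolution into $P=\lceil2T/h\rceil\le N$ possibly empty intervals, each with $\int(1+|\epsilon|)dt\le h$.

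On each interval, expand the Schrödinger propagator in words in $-iH_0$ and $-iV$. The coefficients are real, and those of words of length $p$ have absolute sum at most $h^p/p!$. Discarding words longer than $2n$ changes the propagator by at most $N^{-2}$. Rounding the remaining coefficients, fewer than $2^{2n+1}$ in number, to multiples of $N^{-3}$ changes it by at most $6^{2n+1}N^{-3}\le N^{-2}$.

Every reachable state is therefore within $3/N$ of a fixed list of at most $(3N^3)^{P2^{2n+1}}\le e^{N/10}$ vectors, if $C$ is large enough. A target with $J_0\ge1/2$ has squared overlap at least $1/3$ with one of these vectors after normalization. For each vector, such targets have measure $(2/3)^{N-1}$. A union bound proves (i).

(ii) If $\Gamma\sqrt{TF/N}\le1/10$, Lemma 3 gives $\|U_{[0,T]}-1\|\le1/9$. This is too small to raise the modulus of the amplitude from $1/2$ to $1/\sqrt2$. Since $\Gamma\lesssim1$ by Lemma 2, the claim follows. ∎

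Together, the theorems show that with high probability the worst-case time for exact state-to-state control with $|\epsilon|\le1$ is $N^{1+o(1)}$.

Several questions remain. We have not optimized $A$, and the value given by the proof is large, so the theorems establish scaling and are not numerical estimates for small systems. We have not shown that a constant multiple of $N$ suffices, or found the best dependence on $k$. The unperturbed Hamiltonian enters only through its norm and Lemma 1, so any spectrum with those properties is allowed. The coupling, however, must be a full Gaussian matrix. For the banded couplings of more realistic systems [4], a natural next step is to join several exact transfers between neighboring energy windows.
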